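\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Computing limit linear series by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract:}
\'Evain bounded the limit of a linear system when monomial subschemes
move to a divisor at prescribed speeds. He deduced that, in
characteristic zero, $k^2$ generic fat points of equal multiplicity in
the plane have the expected Hilbert function.

We give short, self-contained proofs of both theorems. The first one
reduces to the fact that a nonzero polynomial has no more roots than its
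degree. The second one follows from a single specialization to two
curves $y=x^k$ and $y=x^k+t$, with no induction on $k$.

\section{Introduction}

Let $\cL$ be a linear system on a quasi-projective scheme $X$, and let
$Z(t)$ be a union of monomial subschemes which reach a divisor $D$ at
$t=0$. The main theorem of \cite{Ev} gives conditions under which
\[
  \lim_{t\to0}\cL(-Z(t))\subset\cL(-rD-Z_{res}),
\]
where $Z_{res}$ is obtained by deleting $r$ prescribed slices from each
staircase of $Z(0)$. The case $r=1$ is essentially the differential
Horace lemma of Alexander and Hirschowitz \cite{AH}, and the case of one
moving point goes back to \cite{Ev97}.

The proof in \cite{Ev} alternately truncates the ideal of $Z(t)$ modulo
a power of $t$ and takes its quotient by the equation of $D$. Most of
the work consists in finding generators for the resulting ideals, from
which their traces on $D$ and their special fibres are read. Ro\'e
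\cite[Proposition 2.1]{Ro} extended the formal part of this argument to
arbitrary ideals. To recover \'Evain's theorem from his statement, one
still has to compute the iterated quotients.

We show that this computation can be dispensed with. We keep \'Evain's
induction, in which $D$ splits off $r$ times to decreasing orders in
$t$, but we follow one section instead of an ideal. For suitable
weights, the equation $x$ of the divisor and the equation $x-t^v$ of the
moving point are both homogeneous. So a homogeneous component which is
divisible by large enough powers of both is zero. This remark
(lemma~\ref{lm:roots}) gives the traces and the residual scheme, and it
replaces the three lemmas and two corollaries of \cite[Section 3]{Ev}.

\medskip
The main application in \cite{Ev} is the formula
\[
  H(Z,d)=\min\Big(\frac{(d+1)(d+2)}2,\ k^2\,\frac{m(m+1)}2\Big)
\]
for the generic union $Z\subset\PP^2$ of $k^2$ points of multiplicity
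$m$. For $k\geq4$, the degrees $d\leq km$ are due to Nagata \cite{Na}.
\'Evain's proof combines the limit theorem, an induction on $k$, results
on collisions of fat points, and the known cases $k\leq3$. Ciliberto and
Miranda \cite{CM} gave a proof by degeneration of the plane. Ro\'e
\cite[Theorem 1.3]{Ro} deduced the formula from his limit theorem and
his maximal rank theorem for at least $4m^2$ points. Nagata's
conjecture, recently proved in \cite{OAI}, says nothing about the
degrees $d>km$.

We prove the formula directly, using none of these results. Several
ingredients are borrowed. Specializing to a curve of degree $k$ is
Nagata's idea, also used by Ro\'e. Lemma~\ref{lm:wronskian} is the
classical Wronskian argument. Lemma~\ref{lm:cone} is the standard
degeneration to the normal cone, written in coordinates; see
\cite{Te,Ma} for its use with a cubic. Row-by-row arguments for
polynomials in two variables occur in \cite{Du,Te}. The step which is
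new, as far as we know, is to keep a precise number of the points off
the curve. A one-line differential identity then makes all rows vanish
except the last, and the last row has the expected dimension.

\section{Statement of the theorem}

We recall the setting of \cite{Ev}. Let $X$ be a generically smooth
quasi-projective scheme of dimension $N$ over a field $K$ of any
characteristic. Let $L$ be a line bundle on $X$, let
$\cL\subset H^0(X,L)$ be a subspace, possibly of infinite dimension, and
let $D$ be an effective divisor.

We write $x$ for the first of $N$ variables and $y=(y_2,\dots,y_N)$ for
the others. A finite staircase is a set
\[
  E=\{(e,a)\in\NN\times\NN^{N-1}:\ e<h_E(a)\},
\]
where the height $h_E:\NN^{N-1}\to\NN$ has finite support and is
nonincreasing in each variable. Its ideal $I^E\subset K[[x,y]]$ consists
of the series in which, for every $a$, the coefficient of $y^a$ is
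divisible by $x^{h_E(a)}$. For $\tau\in\NN$, the slice $T(E,\tau)$ and
the staircase $S(E,\tau)$ left by its deletion are given by
\[
  T(E,\tau)=\{(0,a):\tau<h_E(a)\},\qquad
  h_{S(E,\tau)}(a)=
  \begin{cases}
    h_E(a)-1&\text{if }\tau<h_E(a),\\
    h_E(a)&\text{otherwise.}
  \end{cases}
\]
Deleting the slices $\tau_1,\dots,\tau_r$, in this order, gives
$S(E,\tau_1,\dots,\tau_r)$. For a tuple of staircases
$E=(E_1,\dots,E_s)$ and indices $\tau_i\in\NN^s$, these operations are
performed componentwise.

Let $p_1,\dots,p_s$ be distinct smooth points of $X$. A formal
neighborhood $\phi$ compatible with $D$ is a choice of isomorphisms
$\widehat{\mathcal O}_{X,p_j}\simeq K[[x,y]]$ in which $D$ has equation
$x=0$. We trivialize $L$ near each $p_j$, so that sections have
expansions in $K[[x,y]]$. The ideals $I^{E_j}$ at the points $p_j$
define a subscheme $X_\phi(E)$. The space $\cL(-iD-X_\phi(E))$ consists
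of the elements of $\cL(-iD)$ whose expansion at each $p_j$ lies in
$x^iI^{E_j}$.

Let $v=(v_1,\dots,v_s)$ be positive integers, the speeds. Substituting
$x-t^{v_j}$ for $x$ in $I^{E_j}$ defines a family $F$ of subschemes of
$X$, finite and flat over $\Spec K[[t]]$, with generic fibre
$X_\phi(E,t,v)$. Let $M\subset\cL\otimes K[[t]]$ be the module of
sections vanishing on $F$. The quotient by $M$ embeds in $H^0(F,L|_F)$,
so it is free of finite rank. Thus $M$ is the $K[[t]]$-point of the
Grassmannian of $\cL$ which extends $\cL(-X_\phi(E,t,v))$, and
\begin{equation}\label{eq:limit}
  \lim_{t\to0}\cL(-X_\phi(E,t,v))=\{\sigma|_{t=0}:\ \sigma\in M\}.
\end{equation}

\begin{thm}[{\cite[Theorem 1]{Ev}}]\label{thm:limit}
  Let $n_1>\dots>n_r\geq0$ be integers. Put
  $\tau_i=(\lfloor n_i/v_1\rfloor,\dots,\lfloor n_i/v_s\rfloor)$ and
  $Z_i=X_\phi(T(E,\tau_i))$. Assume that
  \begin{itemize}
  \item[(a)] $n_i-n_{i+1}\geq\max_j v_j$ for $1\leq i<r$,
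  \item[(b)] $\cL(-(i-1)D-Z_i)=\cL(-iD)$ for $1\leq i\leq r$.
  \end{itemize}
  Then
  \[
    \lim_{t\to0}\cL(-X_\phi(E,t,v))\subset
    \cL\big(-rD-X_\phi(S(E,\tau_1,\dots,\tau_r))\big).
  \]
\end{thm}

When $X$ is irreducible, let $X(E)$ be the generic union of monomial
subschemes with staircases $E_1,\dots,E_s$. Since $X_\phi(E,t,v)$ is one
of its specializations, semicontinuity gives the following bound.

\begin{coro}
  Under the same hypotheses,
  \[
    \dim\cL(-X(E))\leq
    \dim\cL\big(-rD-X_\phi(S(E,\tau_1,\dots,\tau_r))\big).
  \]
\end{coro}

\section{Proof of theorem \ref{thm:limit}}

Here is the idea when the speed is $1$. A column of height $h$ in the
staircase says that a certain series $g(x,t)$ is divisible by $(x-t)^h$.
Each homogeneous component of $g$ is then a binary form with $h$ roots
at $x=t$. Every time $D$ splits off, the components of small degree gain
a root at $x=0$. After $q$ steps they have $h+q$ roots, so those of
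degree less than $h+q$ vanish.

For an arbitrary speed $v\geq1$, we give the monomial $x^et^n$ the
\emph{weight} $ve+n$. The count takes the following form, which we check
at the end of the section.

\begin{lm}\label{lm:roots}
  Let $h,q\geq0$ and let $g\in K[[x,t]]$ be a multiple of $(x-t^v)^h$.
  Suppose that $g$ contains no monomial $x^{i-1}t^n$ with
  $1\leq i\leq q$ and $n\leq n_i$. Then $g$ contains no monomial whose
  weight $w$ satisfies
  \[
    w<v(q+h)\qquad\text{and}\qquad
    w\leq n_i+(i-1)v\quad\text{for }1\leq i\leq q.
  \]
\end{lm}

\begin{proof}[Proof of theorem \ref{thm:limit}]
Let $\sigma=\sum_n\sigma_nt^n\in M$, with $\sigma_n\in\cL$. By
\eqref{eq:limit}, we have to show that $\sigma_0$ lies in the right-hand
side of the inclusion.

We call \emph{column} a pair $(j,a)$ with $1\leq j\leq s$ and
$a\in\NN^{N-1}$. When a column is fixed, we write $v=v_j$ and
$h=h_{E_j}(a)$, and $g\in K[[x,t]]$ denotes the coefficient of $y^a$ in
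the expansion of $\sigma$ at $p_j$. Since $\sigma$ vanishes on $F$, the
series $g$ is a multiple of $(x-t^v)^h$. Hypothesis (a) gives
\begin{equation}\label{eq:gaps}
  n_1\ \geq\ n_2+v\ \geq\ \dots\ \geq\ n_r+(r-1)v.
\end{equation}

\emph{The divisor.} We prove by induction on $q\leq r$ the assertion
\[
  (A_q)\qquad
  \sigma_n\in\cL(-iD)\quad\text{whenever }1\leq i\leq q
  \text{ and }n\leq n_i.
\]
Note that $(A_q)$ implies the hypothesis of lemma~\ref{lm:roots} in
every column. The assertion $(A_0)$ is empty. Assume $(A_q)$ with $q<r$,
and let $n\leq n_{q+1}$. We know that $\sigma_n\in\cL(-qD)$. The columns
which occur in $Z_{q+1}$ are those with $\lfloor n_{q+1}/v\rfloor<h$,
that is, $n_{q+1}<vh$. In such a column, the weight of $x^qt^n$
satisfies
\[
  n+qv\leq n_{q+1}+qv<v(q+h).
\]
By \eqref{eq:gaps} and the lemma, $x^qt^n$ does not occur in $g$. In
other words, $x^qy^a$ does not occur in the expansion of $\sigma_n$ at
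$p_j$. Hence $\sigma_n\in\cL(-qD-Z_{q+1})$, which equals $\cL(-(q+1)D)$
by (b). This proves $(A_{q+1})$. In particular, $\sigma_0\in\cL(-rD)$.

\emph{The residual scheme.} Fix a column, and let $q$ be the number of
indices $i$ with $n_i\geq vh$. The integers $\lfloor n_i/v\rfloor$
decrease strictly by (a). So the first $q$ deletions leave the column
unchanged, and each of the others lowers it by one. Its final height is
$h-(r-q)$. It therefore remains to see that $g(x,0)$ is divisible by
$x^rx^{h-(r-q)}=x^{q+h}$. Let $e<q+h$. The weight $ve$ of $x^e$ is less
than $v(q+h)$, and if $q\geq1$ then
\[
  ve\leq vh+(q-1)v\leq n_q+(q-1)v.
\]
By $(A_q)$, \eqref{eq:gaps} and the lemma, $x^e$ does not occur in $g$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lm:roots}]
Let $G\in K[x,t]$ be the component of weight $w$ of $g$. Since
$(x-t^v)^h$ is homogeneous, it divides $G$. For $1\leq i\leq q$, a
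monomial $x^{i-1}t^n$ of weight $w$ has $n=w-(i-1)v\leq n_i$, so it does
not occur in $G$. Hence $x^q$ also divides $G$. The two factors are
coprime, and their product has weight $v(q+h)>w$. Thus $G=0$.
\end{proof}

\section{The Hilbert function of a square number of fat points}

In this section $K$ has characteristic zero, and $k,m$ are positive
integers.

\begin{defi}
  Let $P_d\subset K[x,y]$ be the space of polynomials in two variables
  of degree at most $d$, with $P_d=0$ for $d<0$. For a finite subscheme
  $Z\subset\mathbb A^2\subset\PP^2$, the Hilbert function $H(Z,d)$ is
  the codimension of $P_d(-Z)$ in $P_d$.
\end{defi}

\begin{thm}[{\cite[Section 4]{Ev}}]\label{thm:square}
  For the generic union $Z$ of $k^2$ points of multiplicity $m$, and for
  every $d\geq0$,
  \[
    H(Z,d)=\min\Big(\frac{(d+1)(d+2)}2,\ k^2\,\frac{m(m+1)}2\Big).
  \]
\end{thm}

We use two standard lemmas. The first solves the corresponding problem
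in one variable.

\begin{lm}\label{lm:wronskian}
  Let $W\subset K[x]$ be a subspace of finite dimension $n$. The
  elements of $W$ which vanish to orders at least $\mu_1,\dots,\mu_s$ at
  $s$ general points of $K$ form a space of dimension
  $\max(0,n-\sum\mu_i)$.
\end{lm}

\begin{proof}
By induction it suffices to treat one point. Take a basis
$u_1,\dots,u_n$ of monic polynomials of degrees $e_1<\dots<e_n$. The
Wronskian $\det(u_i^{(l)})$, where $0\leq l<n$, has leading coefficient
\[
  \det\big(e_i(e_i-1)\cdots(e_i-l+1)\big)=\prod_{i<j}(e_j-e_i)\neq0.
\]
If $a$ is not one of its roots, the forms $u\mapsto u^{(l)}(a)$,
$0\leq l<n$, are a basis of the dual of $W$.
\end{proof}

Fix $d$ and put $z=y-x^k$, so that $(x,z)$ are coordinates on
$\mathbb A^2$. For $j\geq0$, let $V_j\subset K[x]$ be the image of
$P_{d-jk}$ under restriction to the curve $z=0$. The kernel of this
restriction is $zP_{d-(j+1)k}$, so
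\begin{equation}\label{eq:dimV}
  \dim V_j=\dim P_{d-jk}-\dim P_{d-(j+1)k}.
\end{equation}
The space $V=\bigoplus_j V_jz^j\subset K[x,z]$ thus has the same
dimension as $P_d$. The second lemma allows us to replace $P_d$ by $V$.

\begin{lm}\label{lm:cone}
  If $Y\subset\mathbb A^2$ is any union of $k^2$ distinct points of
  multiplicity $m$, then $\dim P_d(-Z)\leq\dim V(-Y)$.
\end{lm}

\begin{proof}
We write all polynomials in the coordinates $(x,z)$. Lift a basis of
each $V_j$ to polynomials $g_{jl}\in P_{d-jk}$. Then the $z^jg_{jl}$
form a basis of $P_d$. The elements $z^jg_{jl}(x,tz)$ depend
polynomially on $t$. For $t=0$ they form a basis of $V$. For $t\neq0$
they form a basis of the pullback of $P_d$ by the automorphism
$\rho_t(x,z)=(x,tz)$. By semicontinuity of rank, we have for general $t$
\[
  \dim P_d(-Z)\leq\dim P_d(-\rho_t(Y))\leq\dim V(-Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:square}]
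Put $\ell=k^2m(m+1)/2$. The inequality $H(Z,d)\leq\min(\dim P_d,\ell)$
always holds. By lemma~\ref{lm:cone}, it is enough to find $Y$ with
\[
  \dim V(-Y)\leq\max(0,\dim V-\ell).
\]
We may assume $d\geq km-1$. Indeed $\dim P_{km-1}\leq\ell$, so the
theorem in degree $km-1$ says that $P_{km-1}(-Z)=0$, and this settles
the smaller degrees. The formula $\dim P_e=(e+1)(e+2)/2$ is valid for
$e\geq-1$, so \eqref{eq:dimV} gives
\begin{equation}\label{eq:rows}
  \dim V_j=(m-j)k^2-b\quad(0\leq j<m),\qquad
  b=\frac{k(k-3)}2-k(d-km).
\end{equation}
Here $b$ is an integer and $b\leq k(k-1)/2<k^2$. Observe also that
$f=\sum f_j(x)z^j$ has multiplicity at least $m$ at $(x,z)=(a,0)$ if and
only if $f_j$ vanishes to order at least $m-j$ at $a$ for every $j<m$.

\emph{Suppose $b\leq0$.} Let $Y$ be supported at $k^2$ general points of
$z=0$. By lemma~\ref{lm:wronskian} and \eqref{eq:rows}, it imposes
$(m-j)k^2$ independent conditions on $V_j$ for each $j<m$. These add up
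to $\ell$ independent conditions on $V$.

\emph{Suppose $b>0$.} Then $d<k(m+1)$, so $V_j=0$ for $j>m$. Choose
general disjoint sets $A,B\subset K$ with $k^2-b$ and $b$ elements
respectively. Let $Y$ be supported at
\[
  (A\times\{0\})\cup(B\times\{1\}),
\]
and let $f=\sum_{j=0}^mf_jz^j\in V(-Y)$.

We claim that $f=f_mz^m$. If not, let $j$ be the largest index less than
$m$ with $f_j\neq0$. Then
$\partial_z^jf=j!\,f_j+\frac{m!}{(m-j)!}f_mz^{m-j}$, and hence
\[
  (m-j-z\partial_z)\,\partial_z^jf=(m-j)\,j!\,f_j .
\]
The operator on the left has order $j+1$, so it lowers multiplicities by
at most $j+1$. Therefore $f_j$ vanishes to order at least $m-j-1$ on
$B$. It also vanishes to order at least $m-j$ on $A$. The number of
these conditions is
\[
  (m-j-1)b+(m-j)(k^2-b)=(m-j)k^2-b=\dim V_j.
\]
Lemma~\ref{lm:wronskian} gives $f_j=0$, a contradiction.

So $f=f_mz^m$, and $f_m\in V_m$ vanishes to order at least $m$ on $B$.
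Using lemma~\ref{lm:wronskian} once more, we get
$\dim V(-Y)\leq\max(0,\dim V_m-mb)$. Finally, summing \eqref{eq:rows}
over $j<m$ shows that $\dim V_m-mb=\dim V-\ell$.
\end{proof}

\end{document}
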